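\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\pl}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bfseries Self-dual holography at one loop:\\[0.2cm]
all-multiplicity correlators of self-dual Yang--Mills theory}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Self-dual Yang--Mills theory (SDYM) in $\text{AdS}_4$, with the boundary conditions of Skvortsov and Van Dongen, has two kinds of holographic correlators. The single-minus ones are exact at tree level and the all-plus ones are exact at one loop. Previous computations are confined to trees. We derive the one-loop correlators for any number of points. The answer is a single three-dimensional integral of an explicit function of boundary spinors plus a rational term of Parke--Taylor type. The total-energy pole of the latter gives the flat space all-plus amplitude with the correct coefficient. The UV divergence is found in closed form for any number of points. It is nonzero and is not a multiple of the Chern--Simons action. Consequently, the boundary theory is not scale invariant, e.g.\ its two-point function is proportional to $k\log k$.
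\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Self-dual theories offer a chance to solve the bulk side of an AdS/CFT duality to all orders. They have propagating degrees of freedom, yet their perturbation theory stops at one loop. In flat space the loop is the essential part: for generic momenta the tree amplitudes of self-dual Yang--Mills theory (SDYM) vanish, while the one-loop ones are the rational all-plus amplitudes of Yang--Mills theory \cite{BCDK,Mahlon,Cangemi,CS}.

A holographic dictionary for SDYM was proposed by Skvortsov and Van Dongen \cite{SvD,SvD2}, who computed tree-level correlators with up to four points. Since then the tree level has been understood for any multiplicity in several settings. For the scalar light-cone formulation there are the results of \cite{Gomez,ChN,BG}. A self-dual limit of the Neumann problem and its double-plus correlators were found in \cite{HRSS}, and the all-plus Dirichlet correlators of the full theory were studied in \cite{HMM}. The closest work to ours is that of Adamo, Opreij, Skinner and Surubaru \cite{AOSS}, see also \cite{dS}, where null Wilson lines are used to linearize the radial evolution and to derive tree-level MHV rules.

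Loops are named as an open problem in \cite{Gomez,SvDHS} and, as far as we know, no loop correlator of SDYM in $\text{AdS}_4$ has been computed. This leaves several questions: (a) what are the one-loop correlators? (b) how do they contain the all-plus amplitudes? (c) are they UV-finite, as is expected in \cite{SvD}, so that they can define a ``self-dual CFT''? (d) is there more to the two-point functions than the contact term found in \cite{SvD}?

We answer these questions for any number of points. Section \ref{sec:theory} fixes the theory and the notation. In Section \ref{sec:background} we rewrite the color-ordered classical solution as a solution of Nahm equations. The classical results there are essentially known \cite{AOSS,Bardeen,RS}, but we need them in a form that can be put under a trace. The new results are in Section \ref{sec:correlators}. We sum all gluon and ghost diagrams and do the radial integrals in Section \ref{sec:integrand}, renormalize in Section \ref{sec:uv} and evaluate the rational term in Section \ref{sec:rational}. The $n$-point function is \eqref{main} and its scale anomaly is \eqref{rg}. For $n\geq3$ one momentum integral is left unevaluated. Low multiplicities and the flat limit are worked out in Sections \ref{sec:low} and \ref{sec:flat}. Section \ref{sec:discussion} contains a discussion, and technical details are collected in three appendices.

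%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two kinds of correlators}
\label{sec:theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
As in \cite{SvD}, we use the Feynman rules of the flat half-space $z>0$, which is conformal to $\text{AdS}_4$. We set the coupling to one, $D_\mu=\pl_\mu+i\Phi_\mu$, and write $B_i=\frac12\epsilon_{ijk}F_{jk}$. In Lorenz gauge the Chalmers--Siegel action \cite{CS} of SDYM reads
\begin{align}\label{action}
S=\Tr\int \Big(\Psi^i\,(F_{zi}+B_i)+\Psi^0\,\pl^\mu\Phi_\mu+\bar\xi\,\pl^\mu D_\mu\xi\Big)\,,
\end{align}
where $\xi,\bar\xi$ are the ghosts. The sources are the boundary values of the helicity components $\Phi_+$ and $\Psi_-$. The former couples to a current $J_+$. For the unphysical fields we impose
\begin{align}\label{bc}
k^i\Phi_i\big|_{z=0}=0\,,\qquad \xi\big|_{z=0}=0\,,
\end{align}
while $\Phi_-$ and $\Phi_z$ are free on the boundary. This is the choice $\sigma=+1$ of \cite{SvD}, for which their Lorenz and axial gauge results agree.

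Each vertex of \eqref{action} has exactly one $\Psi$ or $\bar\xi$ leg, and each propagator uses up one such leg. Hence, a connected diagram with $n_-$ external $\Psi$-lines has $1-n_-$ loops. There are only two options:
\begin{itemize}
\item $n_-=1$. The trees sum up to the regular self-dual field $\Phi$ generated by the source $\Phi_+$. The correlator $\mathcal W_n$ is the boundary value of its negative helicity component.\footnote{At the vertex attached to the $\Psi$-line, use the field equation to replace the quadratic term by the linear one and integrate by parts.}
\item $n_-=0$. The diagrams sum up to the one-loop effective action $\Gamma$ on this background, and $-\Gamma$ generates $\br{J_+\dots J_+}$.
\end{itemize}
For plane wave sources with momenta $\vec k_a$ and color generators $t_a$ we drop the momentum-conserving $\delta$-function and write
\begin{align}\label{color}
\Gamma_n=\sum_{\text{cyclic orders}}\Tr_{\text{ad}}(t_1\cdots t_n)\,\Gamma(1,\dots,n)\,.
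\end{align}

\paragraph{Spinors.} Let $\br{\lambda\mu}=\lambda_1\mu_2-\lambda_2\mu_1$. We identify a three-vector $v$ with the quadratic form $v(\lambda)=\br{\lambda|\sigma\cdot v|\lambda}$. For $\lambda=(1,-\zeta)$ and $v^\pm=v_1\pm iv_2$ one has
\begin{align}\label{forms}
v(\zeta)=v^++2\zeta v_3-\zeta^2v^-\,,\qquad -i(u\times v)(\zeta)=\tfrac12\big(u'(\zeta)v(\zeta)-u(\zeta)v'(\zeta)\big)\,.
\end{align}
A momentum $\vec k$ of length $k$ defines two spinors \cite{MP} via $|k\rangle\langle\bar k|=k-\sigma\cdot\vec k$. Then $\br{\bar kk}=2k$ and
\begin{align}
\vec k(\lambda)=\br{\lambda k}\br{\lambda\bar k}\,,\qquad
\epsilon_+(\lambda)=\frac{\br{\lambda\bar k}^2}{2k}\,,\qquad
\epsilon_-(\lambda)=\frac{\br{\lambda k}^2}{2k}\,,
\end{align}
where the polarizations obey $i\vec k\times\epsilon_\pm=\pm k\epsilon_\pm$. At the two zeros of $\vec k(\zeta)$
\begin{align}\label{roots}
\tfrac12\vec k'(\zeta)=k_3-\zeta k^-=\begin{cases}+k\,,&\lambda\propto\bar k\,,\\ -k\,,&\lambda\propto k\,.\end{cases}
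\end{align}
External spinors are abbreviated to $|a\rangle$, $|\bar a\rangle$. We also write $\epsilon_a=\epsilon_+(\vec k_a)$ and $E=\sum_ak_a$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-dual background}
\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We prepare the background in three steps: (a) color ordering turns the field equations into matrix equations; (b) their Lax pair determines the boundary data; (c) the solution is extended to closed color traces.

\subsection{Nahm equations}
\label{sec:nahm}
Introduce region momenta $x_a$ by $\vec k_a=x_{a-1}-x_a$. The chord $x_{ab}=x_a-x_b$ has length $k_{ab}$ and spinors $|k_{ab}\rangle$, $|\bar k_{ab}\rangle$. The momenta are taken to be real and generic, so that no three of the $x_a$ are collinear. Let $\Phi_{ab}(z)$, $a<b$, be the coefficient of $t_{a+1}\cdots t_b$ in the perturbative solution. It carries momentum $x_{ab}$.

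These coefficients form a strictly upper triangular matrix. Products of fields become matrix products and $-i\pl_i$ becomes the commutator with $X_i$, where $X=\diag(x_a)$. In terms of the matrix three-vector $T=X+\Phi$ we have $B=iT\times T$, and self-duality becomes the Nahm equations\footnote{Trading momenta for a diagonal matrix is familiar from the quenched large-$N$ reduction \cite{GK}. For the Nahm equations and their Lax pair see \cite{Hitchin}.}
\begin{align}\label{nahm}
\dot T+i[\Phi_z,T]+iT\times T=0\,,
\end{align}
where the dot is $\pl_z$. By \eqref{forms} they have the Lax form
\begin{align}\label{lax}
\dot T(\zeta)=[N(\zeta),T(\zeta)]\,,\qquad N(\zeta)=\tfrac12T'(\zeta)-i\Phi_z\,.
\end{align}
We call a strictly triangular matrix $Y(z)$ \emph{fast decaying} if $Y_{ab}=O(e^{-k_{ab}z})$. By the triangle inequality this property is preserved by products. The Lorenz gauge solution is fast decaying, by induction on $b-a$: the propagator is bounded by a multiple of $e^{-k_{ab}|z-z'|}$ and it acts on terms that decay at rates $k_{ac}+k_{cb}>k_{ab}$.

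\subsection{Boundary data}
\label{sec:data}
For generic $\lambda$ there is a unique triangular matrix $K(\lambda)$ with unit diagonal such that
\begin{align}\label{KT}
K(\lambda)\,T(\lambda)=X(\lambda)\,K(\lambda)\,.
\end{align}
Solving this entry by entry gives
\begin{align}\label{K}
K_{ab}(\lambda)=\sum_{a=c_0<c_1<\dots<c_r=b}\ \prod_{j=1}^r\frac{\Phi_{c_{j-1}c_j}(\lambda)}{x_{ac_j}(\lambda)}\,.
\end{align}
By \eqref{lax}, $\dot K+KN$ also solves \eqref{KT}, so it is a diagonal matrix times $K$. Comparing the diagonals we find\footnote{A rotation of the Cartesian frame shifts $T'$ and $X'$ by the same multiple of $T$ and $X$. This drops out by \eqref{KT}, so \eqref{Kdot} holds in any frame.}
\begin{align}\label{Kdot}
\dot K=\tfrac12X'(\zeta)\,K-K\,N(\zeta)\,.
\end{align}
Let $R_{ab}(\lambda)=x_{ab}(\lambda)K_{ab}(\lambda)$. In the $(ab)$ entry of \eqref{Kdot} only $K_{ab}$ is singular at the zeros of $x_{ab}(\zeta)$. Taking the residues and using \eqref{roots} we get
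\begin{align}\label{evol}
R_{ab}(\bar k_{ab})\propto e^{+k_{ab}z}\,,\qquad R_{ab}(k_{ab})\propto e^{-k_{ab}z}\,.
\end{align}
The matrix $K$ is a Wilson line along a complex null direction, cf.\ \cite{KS}, and \eqref{evol} is the linearization of the radial evolution found in \cite{AOSS}.

Regularity in the bulk forces $R_{ab}(\bar k_{ab})=0$. We write the other solution as $R_{ab}(k_{ab})=2k_{ab}f_{ab}\,e^{-k_{ab}z}$. The boundary conditions say that at $z=0$
\begin{align}\label{bdata}
\Phi_{a-1,a}=\epsilon_a\,,\qquad \Phi_{ab}=w_{ab}\,\epsilon_-(x_{ab})\quad\text{for } b-a\geq2\,.
\end{align}
Therefore, $f_{a-1,a}=1$ and for $b-a\geq2$
\begin{align}\label{wf}
w_{ab}=-\frac1{2k_{ab}}\sum_{a<c<b}K_{ac}(\bar k_{ab})\,\Phi_{cb}(\bar k_{ab})\,,\qquad
f_{ab}=\frac1{2k_{ab}}\sum_{a<c<b}K_{ac}(k_{ab})\,\Phi_{cb}(k_{ab})\,,
\end{align}
with everything taken at $z=0$. Equations \eqref{K}, \eqref{bdata} and \eqref{wf} are an algebraic recursion for $w$, $f$ and the boundary value of $K$.

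The tree correlators are $\mathcal W_n=\Phi_{0,n-1}(\lambda)|_{z=0}$ at $\lambda=|n\rangle$. Since $\Phi_z$ has dropped out, they are the same in Lorenz and axial gauges for all $n$. For example, $\sum_a|a\rangle\langle\bar a|=E$ implies $\br{31}\br{\bar1\bar2}=E\br{3\bar2}$ and
\begin{align}
\mathcal W_3=-\frac{\br{3\bar1}}{2k_1\br{31}}\frac{\br{3\bar2}^2}{2k_2}=-\frac{\br{\bar1\bar2}\br{\bar13}\br{\bar23}}{4k_1k_2E}\,,
\end{align}
which is the three-point function of \cite{SvD} up to the normalization of the coupling.

\subsection{Closing the trace}
\label{sec:closing}
From now on $\sum_{a=1}^n\vec k_a=0$, so that $x_{a+n}=x_a$. All matrices are periodic, $Y_{a+n,b+n}=Y_{ab}$, and entries with $b-a>n$ are discarded. We call $Y_{a,a+n}$ the \emph{top} entries; for them fast decay means any exponential decay. The coefficient of $\Tr(t_1\cdots t_n)$ is extracted by
\begin{align}
\tr Y=\sum_{a=1}^nY_{a,a+n}\,.
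\end{align}
This operation is cyclic and vanishes on diagonal matrices. If $Y=D(1+Y')$ with $D$ diagonal and $Y'$ strictly triangular, we define $\tr\log Y$ by the finite series $\tr\log(1+Y')$. Then $\delta\tr\log Y=\tr Y^{-1}\delta Y$ and $\tr\log$ of a product is the sum of the $\tr\log$'s.

The top entries carry zero momentum. Equation \eqref{nahm} expresses $\dot T_{a,a+n}$ through the shorter entries, so it has a unique decaying solution. However, \eqref{K} is singular for the top entries, and we have to show that $K$ can be extended to them.

Let us return for a moment to generic open chains. The terms of \eqref{K} that are singular at $x_{ac}(\lambda)=0$ are those passing through $c$. There $x_{ad}(\lambda)=x_{cd}(\lambda)$, so the residue factorizes into $R_{ac}K_{cb}$. It vanishes at $\bar k_{ac}$, and the remaining poles give
\begin{align}\label{poles}
K_{ab}(\lambda)=K_{ab}(\eta)-\sum_{a<c\leq b}f_{ac}\,e^{-k_{ac}z}\,\frac{\br{\lambda\eta}}{\br{\lambda k_{ac}}\br{k_{ac}\eta}}\,K_{cb}(k_{ac})
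\end{align}
for a generic spinor $\eta$. Choose the frame where $\eta=(0,1)$, i.e.\ $\zeta=\infty$, and make a gauge transformation with $g=K(\eta)$, namely $\hat T=gTg^{-1}$, $\hat K=Kg^{-1}$. For a chord $s$ let $\zeta_s$ be the coordinate of $|k_s\rangle$ and $r_s=-f_se^{-k_sz}/\br{k_s\eta}^2$. Iterating \eqref{poles} we obtain the self-dual perturbiner \cite{Bardeen,RS}
\begin{align}\label{pert}
\hat K_{ab}(\zeta)=\sum\frac{r_{s_1}\cdots r_{s_m}}{(\zeta-\zeta_{s_1})(\zeta_{s_1}-\zeta_{s_2})\cdots(\zeta_{s_{m-1}}-\zeta_{s_m})}\,,
\end{align}
where the sum is over chains of consecutive chords from $a$ to $b$. Write $\hat K=1+\chi/\zeta+\dots$. Expanding \eqref{KT} and \eqref{Kdot} at large $\zeta$ gives
\begin{align}\label{hatT}
\hat T^-=X^-\,,\qquad \hat\Phi_3=-i\hat\Phi_z=-\tfrac12[X^-,\chi]\,,\qquad \hat T^+=X^++\dot\chi+[X_3,\chi]\,.
\end{align}

These formulas solve \eqref{nahm}, \eqref{KT} and \eqref{Kdot} for arbitrary numbers $f_s$, since any $f_{ab}$ can be produced by giving $\Phi_{ab}$ a positive helicity boundary value. Put $f_{a,a+n}=0$. Then nothing in \eqref{pert} and \eqref{hatT} is singular as $x_{a,a+n}\to0$, so all equations hold for periodic matrices as well. Finally, we undo the gauge transformation, with the top entries of $g$ set to zero. This supplies top entries for $T$, $\Phi_z$ and $K$ such that \eqref{nahm}, \eqref{KT} and \eqref{Kdot} remain true. On the boundary
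\begin{align}\label{Ktop}
K_{a,a+n}(\lambda)=-\sum_{a<c<a+n}f_{ac}\,\frac{\br{\lambda\eta}}{\br{\lambda k_{ac}}\br{k_{ac}\eta}}\,K_{c,a+n}(k_{ac})\,.
\end{align}
The last factor is finite by \eqref{poles}. By the Schouten identity, a change of $\eta$ only adds a $\lambda$-independent constant to \eqref{Ktop}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correlators}
\label{sec:correlators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $y$ be the region momentum inside the loop. A loop propagator that borders on the region $a$ carries momentum $\vec q_a=x_a-y$, with length $q_a$ and spinors $|q_a\rangle$, $|\bar q_a\rangle$. We first compute the sum $I(y)$ of all color-ordered diagrams at fixed $y$ and then integrate over $y$.

\subsection{Integrand}
\label{sec:integrand}
The equations for the fluctuation $(\varphi,\varphi_z)$ of the gauge field are
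\begin{align}\label{gluon}
\dot\varphi+i\Phi_z\varphi+i(T-y)\times\varphi-i(T-y)\varphi_z=0\,,\qquad \dot\varphi_z+i(X-y)\cdot\varphi=0\,.
\end{align}
In the first order form the ghost equations are
\begin{align}\label{ghost}
\dot\xi+i\Phi_z\xi-\xi_z=0\,,\qquad \dot\xi_z-(X-y)\cdot(T-y)\,\xi=0\,.
\end{align}
Both systems are of the type $(\pl_z+H_0+V)\psi=0$. Here $V$ is linear in the background and fast decaying, while $H_0$ is block diagonal and its $a$-th block has eigenvalues $\pm q_a$. The boundary conditions require $\psi(0)$ to lie in the span of the columns of a block diagonal matrix $U$. For \eqref{gluon} the columns are $(\epsilon_-(\vec q_a),0)$ and $(0,1)$. For \eqref{ghost} there is one column, $(0,1)$. With $G$ the free propagator,
\begin{align}\label{Idef}
I(y)=\Tr\log(1+GV)_{\text{gluon}}-\Tr\log(1+GV)_{\text{ghost}}\,,
\end{align}
where $\Tr$ includes $\tr$, the sum over components and the radial integrals. The latter converge, and $I(y)$ is locally bounded.\footnote{The top entries of the background enter \eqref{Idef} only via tadpoles, which are normally dropped because $\Tr_{\text{ad}}t=0$. It is convenient to keep them. Appendix \ref{app:tad} shows that this does not affect the result.}

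For such systems the determinant equals a Jost function, as in potential scattering \cite{JP}. Let the rows of $\ell_0$ be the left eigenvectors of $H_0$ with negative eigenvalues, and $Q=\diag(q_a)$. We prove in Appendix \ref{app:det} that there is a unique $\ell(z)$ with fast decaying $\ell-\ell_0$ such that $\pl_z(\ell\psi)=Q\,\ell\psi$ for every solution $\psi$, and that
\begin{align}\label{jost}
\Tr\log(1+GV)=\tr\log\big(\ell(0)\,U\big)\,.
\end{align}
The gluon system has two rows for each $a$, a physical one $\ell^{(1)}$ and a longitudinal one $\ell^{(2)}$.

\paragraph{Physical row.} By \eqref{forms}, the first equation of \eqref{gluon} is
\begin{align}
\dot\varphi(\zeta)=\big(N(\zeta)-\tfrac12y'(\zeta)\big)\varphi(\zeta)+\big(T(\zeta)-y(\zeta)\big)\big(i\varphi_z-\tfrac12\varphi'(\zeta)\big)\,.
\end{align}
Multiply it by the $a$-th row of $K$ and set $\lambda=\bar q_a$. By \eqref{KT} the second term becomes proportional to $\vec q_a(\bar q_a)=0$. With \eqref{Kdot} and \eqref{roots} the rest gives
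\begin{align}
\pl_z\sum_bK_{ab}(\bar q_a)\,\varphi_b(\bar q_a)=q_a\sum_bK_{ab}(\bar q_a)\,\varphi_b(\bar q_a)\,.
\end{align}
Since $K-1$ is fast decaying, this functional is $\ell^{(1)}$. It annihilates the column $(0,1)$. On the other column it gives $2q_aM_{ab}$, where
\begin{align}\label{M}
M_{ab}(y)=\frac{\br{\bar q_aq_b}^2}{4q_aq_b}\,K_{ab}(\bar q_a)\Big|_{z=0}\,,\qquad M_{aa}=1\,.
\end{align}

\paragraph{Longitudinal row and ghosts.} The background is on-shell. Hence the gauge transformation $\mathcal J(\xi,\xi_z)=(i(T-y)\xi,\xi_z)$ maps solutions of \eqref{ghost} to solutions of \eqref{gluon}. The free longitudinal row is $(-i\vec q_a/q_a,1)$, and its composition with the free $\mathcal J$ is the free ghost row $(q_a,1)$. By uniqueness, $\ell_{\text{ghost}}=\ell^{(2)}\mathcal J$. Since $\mathcal J(0,1)=(0,1)$, we find
\begin{align}
\big(\ell(0)U\big)_{\text{gluon}}=\begin{pmatrix}2QM&0\\ \ast&(\ell(0)U)_{\text{ghost}}\end{pmatrix}.
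\end{align}
The ghosts cancel the lower block, and we are left with
\begin{align}\label{I}
I(y)=\tr\log M=\sum_P(-1)^{m-1}M_{s_1}M_{s_2}\cdots M_{s_m}\,.
\end{align}
Here $P=\{a_1<\dots<a_m\}$ runs over the non-empty subsets of $\{1,\dots,n\}$. We view $P$ as a polygon inscribed in the polygon of momenta, with sides $s_j=(a_j,a_{j+1})$ and $a_{m+1}=a_1+n$. No radial integrals remain in \eqref{I}. The poles of its individual terms at real $y$ are spurious, because the sum equals \eqref{Idef}.

\subsection{Divergences and counterterms}
\label{sec:uv}
\paragraph{Large loop momentum.} Choose a frame where $y=-p\,e_3$ with $p>0$. Then $|\bar q_a\rangle\propto(1,-\zeta_a)$ and $|q_a\rangle\propto(\zeta_a^*,1)$, where $\zeta_a$ is the small zero of $\vec q_a(\zeta)$. Define
\begin{align}
\mathcal K_{ab}(z)=K_{ab}(\zeta_a)\,,\qquad Z=\diag(\zeta_a)\,,\qquad \rho=\mathcal K^{-1}Z\mathcal K\,.
\end{align}
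Since $\br{\bar q_aq_b}\propto1+\zeta_a\zeta_b^*$, the matrix $M$ equals $\mathcal K(1+2\rho Z^*+\rho^2Z^{*2})$ at $z=0$, up to diagonal factors. Evaluate the $a$-th rows of \eqref{KT} and \eqref{Kdot} at $\zeta_a$. This gives
\begin{align}\label{rho}
T^++2\rho\,(p+T_3)-\rho^2T^-=0\,,\qquad \pl_z\tr\log\mathcal K=\tr(\rho\,T^-)+i\tr\Phi_z\,.
\end{align}
We used $\tr T=0$, which holds because $\tr T$ is constant by \eqref{nahm} and decays. As $\mathcal K\to1$ at infinity,
\begin{align}\label{Irho}
I(y)=I_0-\int_0^\infty dz\,\tr(\rho\,T^-)+\tr\log\big(1+2\rho Z^*+\rho^2Z^{*2}\big)\Big|_{z=0}\,,
\end{align}
where $I_0$ does not depend on $y$. For large $p$ the quadratic equation in \eqref{rho} determines $\rho$ entry by entry from its diagonal $Z$. Therefore, $\rho$ is the solution given by iteration,
\begin{align}
\rho=-\frac{T^+}{2p}+\frac{T^+T_3}{2p^2}-\frac{4T^+T_3T_3-T^+T^+T^-}{8p^3}+\dots\,,\qquad
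Z^*=-\frac{X^-}{2p}+\frac{X^-X_3}{2p^2}+\dots\,.
\end{align}
Thus $I=\sum_jI_j/p^j$ with
\begin{align}\label{Ij}
\begin{aligned}
I_1&=\tfrac12\int dz\,\tr T^+T^-\,,\\
I_2&=-\tfrac12\int dz\,\tr T^+T_3T^-+\tfrac12\tr T^+X^-\Big|_{z=0}\,,\\
I_3&=\tfrac18\int dz\,\tr\big(4T^+T_3T_3T^--T^+T^+T^-T^-\big)-\tfrac12\tr T^+(T_3+X_3)X^-\Big|_{z=0}\,.
\end{aligned}
\end{align}

\paragraph{Logarithmic divergence.} We integrate over the ball $|y|<\Lambda$. This regulator respects bulk gauge invariance, since \eqref{I} depends only on the boundary values for each $y$. The power divergences are polynomials in $X$ and $\Phi$, and we subtract them. The coefficient of $\log\Lambda$ is $\av(I_3)/2\pi^2$, where $\av$ is the average over frames. Let
\begin{align}
\alpha=\tr T_iT_iT_jT_j\,,\qquad \beta=\tr T_iT_jT_iT_j\,,\qquad \alpha-\beta=\tr B\cdot B\,,
\end{align}
and denote the two terms of the boundary Chern--Simons action by
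\begin{align}\label{C23}
\mathcal C_2=i\epsilon_{ijk}\tr X_i\Phi_j\Phi_k\big|_{z=0}=\tfrac12\tr\Phi\cdot\operatorname{curl}\Phi\big|_{z=0}\,,\qquad
\mathcal C_3=\tfrac i3\epsilon_{ijk}\tr\Phi_i\Phi_j\Phi_k\big|_{z=0}\,.
\end{align}
Equation \eqref{nahm} implies $\pl_z\big(\frac i3\epsilon_{ijk}\tr T_iT_jT_k\big)=-\tr B\cdot B$, so that $\int dz\,(\alpha-\beta)=\mathcal C_2+\mathcal C_3$. The averages listed in Appendix \ref{app:tad} now give
\begin{align}\label{log}
\av(I_3)=\frac1{12}\int dz\,(\alpha-\beta)-\frac16\,\mathcal C_2=\frac1{12}\,(\mathcal C_3-\mathcal C_2)\,.
\end{align}
The bulk part of the divergence is a theta-term, which is invisible in flat space amplitudes, cf.\ \cite{LPR}. The term $-\mathcal C_2/6$ is a pure boundary effect.

\paragraph{Finite counterterm.} The regulator depends on the unphysical origin of the region momenta, and this has to be repaired by a counterterm. We borrow this strategy from the flat space light-cone computations of \cite{CQT,BSTZ}, where the counterterm is known to generate the all-plus amplitudes. A shift $x_a\to x_a+h$ leaves $\Phi$ unchanged and is equivalent to $y\to y-h$. To first order in $h$, the finite part of the integral changes by the surface term
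\begin{align}\label{shift}
\frac1{2\pi^2}\av(h_3I_2)=-\frac1{30\pi^2}\int dz\,\tr(h\cdot T)(T\cdot T)+\frac i{12\pi^2}\,h\cdot\tr(X\times T)\Big|_{z=0}\,.
\end{align}

The second term cancels between an ordering and its reverse. Indeed, minus the transpose of $(T,\Phi_z)$ solves \eqref{nahm}. It is the background for the reversed ordering, with region momenta $-x_a$ and with all polarizations multiplied by $-1$. The latter signs match $\Tr_{\text{ad}}(t_n\cdots t_1)=(-1)^n\Tr_{\text{ad}}(t_1\cdots t_n)$. We will always use $-x_a$ for the reversed ordering in \eqref{color}. Then $h$ changes sign, whereas $\tr(X\times T)$ does not.\footnote{For $n=2$ there is a single ordering, and the term vanishes because $\Phi_{02}=-\Phi_{13}$ is parallel to $\vec k_1$.}

Both $\alpha$ and $\beta$ shift by $4\tr(h\cdot T)(T\cdot T)$. Hence the first term of \eqref{shift} is canceled by
\begin{align}\label{ct}
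\mathcal R=\frac1{480\pi^2}\int_0^\infty dz\,(\alpha+3\beta)=\frac1{64\pi^2}\int_0^\infty dz\,\av\big(\tr T^+T^+T^-T^-\big)\,.
\end{align}
On-shell, any gauge and rotation invariant single-trace bulk counterterm of dimension four is a combination of $\alpha$ and $\beta$. Therefore, \eqref{ct} is unique up to $\alpha-\beta$, which integrates to $\mathcal C_2+\mathcal C_3$. On the boundary, the only rotation invariant cubic traces of $X_i$ and $\Phi_i$ are $\mathcal C_2$ and $\mathcal C_3$. Their coefficients are the remaining freedom of the scheme.

\subsection{Rational term}
\label{sec:rational}
The trace in \eqref{ct} is gauge invariant, so in each frame we may use the gauge \eqref{hatT} adapted to it:
\begin{align}\label{quartic}
\tr T^+T^+T^-T^-=\sum_a(x_a^-)^2\Big(2x_a^+\hat\Phi^+_{a,a+n}+\sum_{a<b<a+n}\hat\Phi^+_{ab}\,\hat\Phi^+_{b,a+n}\Big)\,.
\end{align}
By \eqref{pert} this is a sum over inscribed polygons $P$ with $m\geq2$ sides. Fix one of them and let $dl$ be the arc length along it. We define its perimeter, a complex vector and a Parke--Taylor factor:
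\begin{align}\label{Sigma}
\begin{gathered}
E_P=\sum_{j=1}^mk_{s_j}\,,\qquad \text{PT}_P=\prod_{j=1}^m\frac{f_{s_j}}{\br{k_{s_{j+1}}k_{s_j}}}\,,\\
\Sigma_P=\oint\Big(x\,dl+\frac i2\,x\times dx\Big)=\frac12\sum_{\text{sides }(ab)}\big(k_{ab}(x_a+x_b)+i\,x_a\times x_b\big)\,.
\end{gathered}
\end{align}
In components, $\Sigma_P^\pm=\oint x^\pm(dl\pm dx_3)$.

Regard $\zeta$ as the function on the polygon that equals $\zeta_s$ on the side $s$. Let $\Delta_b$ be its value before the vertex $b$ minus its value after it. Then $\prod r_s/\prod\Delta_b=\text{PT}_Pe^{-E_Pz}$, and for any continuous function $F$ on the polygon
\begin{align}\label{parts}
\sum_b\Delta_bF(x_b)=\oint\zeta\,dF\,.
\end{align}
A side with momentum $\vec k$ is traversed along $-\vec k$. On it $\zeta k^-=k_3+k$ and $\zeta(k-k_3)=k^+$, i.e.
\begin{align}\label{null}
\zeta\,dx^-=dx_3-dl\,,\qquad \zeta\,d\tau=dx^+\,,\qquad\text{where}\quad d\tau=-dx_3-dl\,.
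\end{align}
Let $\tau$ start from zero at the vertex $a$, so that it returns there with the value $-E_P$. By \eqref{hatT}, a chain from $a$ to $b$ contributes to $\hat\Phi^+$ its contribution to $\chi$ times $\tau_b$. Therefore, the coefficient of $\text{PT}_Pe^{-E_Pz}$ in \eqref{quartic} is
\begin{align}
\sum_{a\in P}\Delta_a(x_a^-)^2\Big(-2E_Px_a^+-\sum_{b\in P}\Delta_b\,\tau_b(E_P+\tau_b)\Big)\,.
\end{align}
The function $\tau(E_P+\tau)$ is continuous. Using \eqref{parts}, \eqref{null} and one integration by parts we get
\begin{align}
\sum_b\Delta_b\,\tau_b(E_P+\tau_b)=\oint(E_P+2\tau)\,dx^+=-2E_Px_a^++2\Sigma_P^+\,.
\end{align}
The bracket is thus $-2\Sigma_P^+$ for every $a$. The remaining sum is $\oint2x^-\zeta\,dx^-=-2\Sigma_P^-$. As a result,
\begin{align}
\tr T^+T^+T^-T^-=4\sum_P\Sigma_P^+\Sigma_P^-\,\text{PT}_P\,e^{-E_Pz}\,.
\end{align}
Finally, $\av(\Sigma^+\Sigma^-)=\frac23\Sigma\cdot\Sigma$, and the radial integral gives
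\begin{align}\label{R}
\mathcal R=\frac1{24\pi^2}\sum_{P,\ m\geq2}\frac{\Sigma_P\cdot\Sigma_P}{E_P}\,\text{PT}_P\,.
\end{align}

\subsection{$n$-point functions}
\label{sec:npoint}
Let f.p.\ denote the limit of the integral over $|y|<\Lambda$ after the powers of $\Lambda$ and $\log(\Lambda/\mu)$ are subtracted. For every $n\geq2$ the renormalized all-plus correlator is \eqref{color} with
\begin{align}\label{main}
\boxed{\begin{aligned}
\Gamma(1,\dots,n)={}&\text{f.p.}\!\int\!\frac{d^3y}{(2\pi)^3}\sum_P(-1)^{m-1}\!\!\prod_{\text{sides }(ab)}\!\frac{\br{\bar q_aq_b}^2}{4q_aq_b}\,K_{ab}(\bar q_a)\\
&+\frac1{24\pi^2}\sum_{P,\ m\geq2}\frac{\Sigma_P\cdot\Sigma_P}{E_P}\,\text{PT}_P+\varkappa_2\,\mathcal C_2+\varkappa_3\,\mathcal C_3\,.
\end{aligned}}
\end{align}
All ingredients are boundary quantities, given algebraically by \eqref{K}, \eqref{bdata}, \eqref{wf}, \eqref{Ktop}, \eqref{C23} and \eqref{Sigma}. The two renormalization constants $\varkappa_{2,3}$ are common to all $n$. The full correlator does not depend on the origin of the region momenta. Neither does it depend on $\eta$, which only affects the $\Lambda^3$ divergence. The counterterms contain no $\Psi$, so by the counting of Section \ref{sec:theory} they cannot be inserted into loops. Hence there are no further perturbative corrections.

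The dependence on the scale follows from \eqref{log}. With color restored it is generated by
\begin{align}\label{rg}
\boxed{\mu\frac{d\Gamma}{d\mu}=\frac1{24\pi^2}\int_{z=0}\Tr_{\text{ad}}\Big(-\frac12\,\Phi\wedge d\Phi+\frac i3\,\Phi\wedge\Phi\wedge\Phi\Big)\,,}
\end{align}
where $\Phi$ is the boundary field \eqref{bdata}. The relative sign is opposite to that of the Chern--Simons action. There is no conflict with gauge invariance, since \eqref{bc} allows only the gauge transformations that are trivial on the boundary.

\subsection{Two-, three- and four-point functions}
\label{sec:low}
\paragraph{Two points.} Here $|\bar2\rangle\propto|1\rangle$, so \eqref{Ktop} vanishes. With $u=(q_0+q_1)/k$ and $v=(q_1-q_0)/k$ one has
\begin{align}
\frac{\br{\bar q_0q_1}\br{\bar q_1q_0}}{4q_0q_1}=\frac{u^2-1}{u^2-v^2}\,,\qquad
K_{01}(\bar q_0)K_{12}(\bar q_1)=\frac{\epsilon_1\cdot\epsilon_2}{2k^2}\,\frac{u-1}{u+1}\,,
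\end{align}
and therefore
\begin{align}\label{I2pt}
I=-\frac{\epsilon_1\cdot\epsilon_2}{2k^2}\,\frac{(u-1)^3(u+1)}{(u^2-v^2)^2}\,.
\end{align}
As an independent check, Appendix \ref{app:axial} recovers this integrand from the axial gauge diagrams. The measure is $d^3y=\frac\pi4k^3(u^2-v^2)\,du\,dv$ with $u\geq1$, $|v|\leq1$. The $1/u$-term gives $-k\,\epsilon_1\cdot\epsilon_2\log\Lambda/24\pi^2$. This agrees with \eqref{log}, since $\mathcal C_2=k\,\epsilon_1\cdot\epsilon_2$ and $\mathcal C_3=0$. Dimensional analysis fixes the rest up to a constant, which we absorb into $\mu$:
\begin{align}\label{twopoint}
\Gamma(1,2)=\frac{\epsilon_1\cdot\epsilon_2}{24\pi^2}\,k\log\frac k\mu=-\frac{\br{\bar1\bar2}^2}{192\pi^2\,k}\log\frac k\mu\,.
\end{align}
Thus $\br{J_+J_+}$, which vanishes at tree level, is neither a contact term nor scale invariant.

\paragraph{Three and four points.} For $n\geq3$ the anomaly is a sum over the triangles and the diagonals of the polygon of momenta,
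\begin{align}
\mathcal C_3-\mathcal C_2=i\sum_{1\leq a<b<c\leq n}\Phi_{ab}\cdot(\Phi_{bc}\times\Phi_{c,a+n})+\sum_{\text{diagonals }(ab)}k_{ab}\,\Phi_{ab}\cdot\Phi_{b,a+n}\,.
\end{align}
For $n=3$ it is the contact term $i\epsilon_1\cdot(\epsilon_2\times\epsilon_3)$. For $n=4$ we use that on the boundary $\Phi_{02}$ is the negative helicity part of $i\epsilon_1\times\epsilon_2/(k_1+k_2+k_{02})$, and similarly for the other diagonals. This leads to
\begin{align}
\mu\frac{d}{d\mu}\Gamma(1,2,3,4)=\frac{(E+3k_{02})\,\Phi_{02}\cdot\Phi_{24}+(E+3k_{13})\,\Phi_{13}\cdot\Phi_{35}}{24\pi^2}\,.
\end{align}
Each term is a product of two tree-level three-point functions and has poles in both partial energies. The divergence is local in the boundary field $\Phi$, but it is not local in the source $\Phi_+$.

\subsection{Flat limit}
\label{sec:flat}
Flat space amplitudes should appear as residues at $E=0$ \cite{MP,Raju}. Apart from the $E_P$, the denominators in \eqref{main} are lengths and brackets of two segments with a common end. For $n\geq4$ none of them vanishes at a generic point of $E=0$. The only explicit pole comes from the full polygon in \eqref{R}, for which all $f_s=1$.

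To evaluate it, let $p_a=k_a+\sigma\cdot\vec k_a=-|\bar a\rangle\langle a|$ and let $\tilde p_a=|a\rangle\langle\bar a|$ be its adjugate. Starting from $(\mathsf A,\mathsf B)=(1,0)$, apply for $a=1,\dots,n$ the steps
\begin{align}
(\mathsf A,\mathsf B)\ \to\ (\mathsf A+t\,\mathsf B\tilde p_a\,,\ \mathsf B+t\,\mathsf Ap_a)\,.
\end{align}
Since $\det p_a=0$, each step preserves $\det\mathsf A-\det\mathsf B=1$. At $E=0$ we end up with $\mathsf B=O(t^3)$ and $\mathsf A=1+t^2\mathsf A_2+t^4\mathsf A_4+\dots$, where
\begin{align}
\mathsf A_2=\sum_{a<b}p_a\tilde p_b=-2\,\sigma\cdot\Sigma\,,\qquad \mathsf A_4=\sum_{a<b<c<d}p_a\tilde p_bp_c\tilde p_d\,.
\end{align}
The second form of $\mathsf A_2$ follows from \eqref{Sigma} with $x_0=0$. The order $t^4$ of the determinant identity gives $\Sp\mathsf A_4=-\det\mathsf A_2=4\,\Sigma\cdot\Sigma$, where $\Sp$ is the $2\times2$ trace. Hence
\begin{align}\label{flat}
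\operatorname*{Res}_{E=0}\mathcal R=\frac{(-1)^n}{96\pi^2}\sum_{a<b<c<d}\frac{\br{ab}\br{\bar b\bar c}\br{cd}\br{\bar d\bar a}}{\br{12}\br{23}\cdots\br{n1}}\,.
\end{align}
For $SU(N_c)$ an ordering and its reverse contribute equally to the coefficient of $N_c\Tr(t_1\cdots t_n)$, which turns $1/96\pi^2$ into $1/48\pi^2$. Up to a convention-dependent phase, this is the all-plus amplitude of \cite{BCDK,Mahlon},
\begin{align}
A_{n;1}=-\frac i{48\pi^2}\sum_{a<b<c<d}\frac{\br{ab}[bc]\br{cd}[da]}{\br{12}\br{23}\cdots\br{n1}}\,.
\end{align}
The coefficient of \eqref{ct} was fixed without any reference to flat space, so this is a check on the renormalization for all $n\geq4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
\label{sec:discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The recursion \eqref{wf} and the formula \eqref{main} account for all Witten diagrams of SDYM with the boundary conditions of \cite{SvD}. The loop splits into a determinant built from the boundary data and a rational term, which extends the all-plus amplitude away from energy conservation. For $n\geq3$ we have computed the divergent part of the remaining integral, but not its finite part. In particular, we have shown that its integrand has no total-energy pole for $n\geq4$, but we have not studied the singularities that the integration may produce at complex momenta.

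The UV-finiteness of SDYM in flat space does not survive the presence of this boundary. One may ask if the scale anomaly is an artifact of regularizing on the half-space. An AdS-covariant regulator is expected to differ from ours by a Weyl anomaly term proportional to $\int dz\,\log z\,\tr B\cdot B$. Under a dilatation such a term changes by a multiple of $\mathcal C_2+\mathcal C_3$, and so does a running theta-term. Whatever the coefficient, this cannot cancel $\mathcal C_3-\mathcal C_2$ in both the two- and three-point functions. A self-dual CFT therefore requires more bulk fields or different boundary conditions. It would be interesting to see if \eqref{rg} cancels in supersymmetric theories or in chiral higher-spin gravity \cite{SvDHS}.

Our conclusions do not automatically apply to other boundary problems. In \cite{HRSS} the boundary value of $\Phi_+$ is integrated over with a Chern--Simons weight and there are diagrams with any number of loops. In \cite{AOSS} the sources are, in our notation, the $f_{ab}$. If these are nonzero only on the external sides, \eqref{R} collapses to the single term of the full polygon. This term is a natural candidate for the one-loop vertex of their MHV rules, but we have not computed the Jacobian that would be needed to establish it.

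\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinants}
\label{app:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Here we prove \eqref{jost}. We take $y$ away from the lines through two of the $x_a$, so that $|q_a-q_b|<k_{ab}$ for $0<b-a<n$. In both systems $\ell_0U$ is invertible. At coincident points we set $G(z,z)=G(z-0,z)$. Another convention changes \eqref{Idef} by a multiple of $\int dz\tr\Phi_z$, which does not depend on $y$.

Replace $V$ by $tV$. The condition on $\ell$ is
\begin{align}\label{adjoint}
\dot\ell=\ell\,(H_0+tV)+Q\,\ell\,.
\end{align}
It is solved recursively in $b-a$ by
\begin{align}
\ell_{ab}(z)=-t\int_z^\infty dz'\,(\ell V)_{ab}(z')\,e^{(H_{0,b}+q_a)(z-z')}\,,\qquad a<b\,.
\end{align}
The exponents are $q_a\pm q_b$. They exceed $-k_{ab}$ for $b-a<n$ and are non-negative for the top entries. Hence the integrals converge and are fast decaying. For the same reason no homogeneous solution is fast decaying, which gives uniqueness.

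Let $G_t=(1+tGV)^{-1}G$ be the propagator on the background, and let $\psi(z)$ be the solution with $\psi(0)=U$. For $z>z'$ the product $\ell(z)G_t(z,z')$ is bounded and proportional to $e^{Qz}$, so it vanishes. For $z<z'$ the propagator is $\psi(z)$ times a function of $z'$. The unit jump at $z=z'$ then fixes
\begin{align}
G_t(z-0,z)=-\psi\,(\ell\psi)^{-1}\ell\,.
\end{align}
From \eqref{adjoint} we have $\pl_z(\ell\psi)=Q\ell\psi$ and $\pl_z(\pl_t\ell\,\psi)=Q\,\pl_t\ell\,\psi+\ell V\psi$. Therefore,
\begin{align}
\pl_t\Tr\log(1+tGV)=\int_0^\infty dz\,\tr G_tV=-\int_0^\infty dz\,\pl_z\tr\big(\pl_t\ell\,\psi\,(\ell\psi)^{-1}\big)\,.
\end{align}
There is no contribution from infinity, where $\pl_t\ell$ decays and $\psi(\ell\psi)^{-1}=-G_tU(\ell U)^{-1}$ is bounded. The contribution from $z=0$ is $\pl_t\tr\log(\ell(0)U)$. Both sides of \eqref{jost} vanish at $t=0$, which completes the proof.

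%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averages and tadpoles}
\label{app:tad}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\nu=e_3$ and $e^\pm=e_1\pm ie_2$, so that $e^+_ie^-_j=\delta_{ij}-\nu_i\nu_j-i\epsilon_{ijk}\nu_k$. The averages over frames are
\begin{align}
\begin{gathered}
\av(\nu_i\nu_j)=\tfrac13\delta_{ij}\,,\qquad \av(\nu_i\nu_j\nu_k\nu_l)=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,,\\
\av(e^+_ie^+_je^-_ke^-_l)=\tfrac25(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac4{15}\delta_{ij}\delta_{kl}\,.
\end{gathered}
\end{align}
For any matrix vectors $A$, $C$, $D$ they imply
\begin{align}
\begin{aligned}
\av\tr A^+C_3D^-&=\tfrac i3\epsilon_{ijk}\tr A_iC_jD_k\,,&
\av\big(h_3\tr T^+T_3T^-\big)&=\tfrac2{15}\tr(h\cdot T)(T\cdot T)\,,\\
\av\tr T^+T_3T_3T^-&=\tfrac1{15}(3\alpha-\beta)\,,&
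\av\tr T^+T^+T^-T^-&=\tfrac2{15}(\alpha+3\beta)\,.
\end{aligned}
\end{align}
Together with \eqref{Ij} these give \eqref{log}, \eqref{shift} and \eqref{ct}.

The tadpoles are the terms of \eqref{Idef} that are linear in $V$. For a loop momentum $\vec q$, the transverse gluons, the unphysical gluons and the ghosts contribute $\vec q\cdot\Phi/q$ times $1$, $\frac12(1+e^{-2qz})$ and $-\frac12(1-e^{-2qz})$, respectively. In the coefficient of $\Phi_z$ the image terms cancel between gluons and ghosts, leaving a constant. Up to this constant the tadpoles are
\begin{align}
\sum_a\int_0^\infty dz\,\big(1+e^{-2q_az}\big)\,\frac{\vec q_a\cdot\Phi_{a,a+n}}{q_a}\,.
\end{align}
The first term is integrated by taking the gradient of
\begin{align}
\int_{|y|<\Lambda}d^3y\,|x-y|=\pi\Lambda^4+\frac{2\pi}3\Lambda^2|x|^2-\frac\pi{15}|x|^4\,.
\end{align}
Its finite part is $-\frac1{30\pi^2}\sum_a\int dz\,|x_a|^2\,x_a\cdot\Phi_{a,a+n}$, which cancels the contribution of the top entries to \eqref{ct}. The second term is odd in $\vec q_a$ and so is a surface term too. Expanding at large $q_a$, one finds that its finite part is a multiple of $\tr X\cdot\dot T$ at $z=0$. By \eqref{nahm} and \eqref{bc} this equals $-\mathcal C_2$. Thus, keeping the top entries only redefines $\varkappa_2$.

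%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-point function in axial gauge}
\label{app:axial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In the gauge $\Phi_z=0$ the ghosts decouple. In terms of the helicity projectors the propagator is
\begin{align}
G=\theta(z-z')\big(\Pi_+e^{-q(z-z')}+\Pi_0\big)-\theta(z'-z)\,\Pi_-e^{-q(z'-z)}\,.
\end{align}
Rescale the polarizations so that $\epsilon_2=\epsilon_1^*$ and $\epsilon_1\cdot\epsilon_2=1$. Because of the step functions, exactly one line of the bubble has negative helicity. The radial integrals give
\begin{align}
I_{\text{bubble}}=\frac1{2k}\Big(\frac{|V_+|^2}{k+q_0+q_1}+\frac{|V_0|^2}{k+q_0}\Big)+(v\to-v)\,.
\end{align}
Here $V_+$ and $V_0$ are the matrix elements of $i\epsilon_1\times$ from the unit vectors of helicity $+$ and $0$ along $\vec q_1$ to the one of helicity $-$ along $\vec q_0$. With $D=u^2-v^2$,
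\begin{align}
|V_+|^2=\frac{(u^2-1)(1-v^2)(1+v)^2}{2D^2}\,,\qquad |V_0|^2=\frac{(2+u-v)^2(u-1)^2(1+v)^2}{4D^2}\,.
\end{align}
The tadpole is $\sum_a\int dz\,\vec q_a\cdot\Phi_{a,a+2}/q_a$ with $\Phi_{02}=-\Phi_{13}=\vec k_1e^{-2kz}/2k^2$. The two contributions are
\begin{align}
I_{\text{bubble}}=\frac{(u-1)\big[(1+v^2)D+(u-1)(1-v^2)\big]}{2k^2D^2}\,,\qquad I_{\text{tadpole}}=\frac{u(1-v^2)}{2k^2D}\,.
\end{align}
Their sum is $\big[1-(u-1)^3(u+1)/D^2\big]/2k^2$, which is \eqref{I2pt} up to a $y$-independent constant.

\end{document}
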